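\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{exam}[theo]{Examples}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\def\z{{\mathbb Z}}
\def\q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\HH{{\mathbb H}}
\def\zl{{\mathbb Z_{(\ell)}}}
\def\cY{{\mathcal Y}}
\def\cC{{\mathcal C}}
\def\cZ{{\mathcal Z}}
\def\Spec{\mathrm{Spec}\,}
\def\Hom{\mathrm{Hom}}
\def\pa{\par\medskip\noindent}
\def\pf{\pa\textbf{Proof}\ }

\begin{document}

\title{\Large Rigidity theorems for extensions of valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
By a theorem of Suslin \cite{Su}, algebraic $K$-theory with finite coefficients does not change in an extension of algebraically closed fields. Jannsen \cite{Ja} proved the same for many other functors, and for certain dense subfields of $\mathbb R$ and of complete discretely valued fields. Here we give conditions which are necessary as well as sufficient. They apply to henselian valuations of any rank, and both the residue field and the value group may grow.

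\pa Throughout, $\ell$ is a prime invertible in the ground field $k$, and varieties are separated schemes of finite type. We consider the following functors on $k$-varieties $X$.

\pa (1) The cohomology $E^{p,q}(X)$ and the Borel--Moore homology $E^{BM}_{p,q}(X)$ of a motivic spectrum $E\in SH(k)$ on which the Hopf map $\eta$ is zero. Examples are \'etale cohomology, algebraic cobordism and Bloch's higher Chow groups.

\pa (2) The algebraic $K$-groups $K_m(X)$.

\pa (3) Rost's groups $A_p(X,M)$ \cite{Ro}, for a cycle module $M$ over a perfect subfield of $k$. Examples are Gillet's Chow homology, the $E^2$-terms of the niveau spectral sequence, Kato homology and, for smooth $X$, the cohomology of the Zariski sheaves $\mathcal K_m$, $\mathcal{CH}^r(s)$ and $\mathcal H^j(\z/m(i))$.

\pa Two special cases will control all the others. For smooth $X$ let $h(X)=H_0^S(X)/\ell$, where $H_0^S$ is Suslin homology, the group of zero-cycles modulo $\A^1$-homotopy. For any variety $Y$ and $c\ge0$ let
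$$
a_c(Y)=\mathrm{coker}\Bigl(\bigoplus_{y\in Y_{(1)}}K^M_{c+1}(k(y))/\ell\longrightarrow\bigoplus_{y\in Y_{(0)}}K^M_c(k(y))/\ell\Bigr).
$$

\begin{defi}\label{def}
A field extension $K/k$ is rigid (at $\ell$) if $h(X)\to h(X_K)$ is surjective for every smooth $k$-variety $X$.
\end{defi}

\begin{theo}\label{A}
The following are equivalent.

\smallskip\noindent (a) $K/k$ is rigid at $\ell$.

\smallskip\noindent (b) For each functor $V$ in (1)--(3), each $k$-variety $X$ and each power $n$ of $\ell$, the maps $V(X)[n]\to V(X_K)[n]$ and $V(X)/n\to V(X_K)/n$ are bijective.

\smallskip\noindent (c) The map $a_c(Y)\to a_c(Y_K)$ is surjective for all $k$-varieties $Y$ and all $c\geq0$.
\end{theo}

For an extension $K/k$ of valued fields we write $\kappa\subset\kappa'$ for the residue fields and $\Gamma\subset\Gamma'$ for the value groups. Trivial valuations are allowed. Consider the condition

\pa (D) \ $\Gamma'/\Gamma$ is $\ell$-divisible, and so is $\Delta'/\Delta$ for every convex subgroup $\Delta$ of $\Gamma$, where $\Delta'$ is the convex hull of $\Delta$ in $\Gamma'$.

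\pa If $\Gamma$ has rank at most one and $\Gamma'/\Gamma$ is torsion free, the first clause implies the second. The main result is a principle of Ax--Kochen--Ershov type.

\begin{theo}\label{B}
Let $K/k$ be an extension of henselian valued fields such that $k$ is defectless, $\kappa'/\kappa$ is separable and $\Gamma'/\Gamma$ is torsion free.

\smallskip\noindent (a) If $\mathrm{char}\,\kappa\ne\ell$, then $K/k$ is rigid at $\ell$ if and only if $\kappa'/\kappa$ is rigid at $\ell$ and (D) holds.

\smallskip\noindent (b) If $\mathrm{char}\,\kappa=\ell$ and $\Gamma'\cong\z$, then $K/k$ is rigid at $\ell$ if and only if $k$ is dense in $K$.
\end{theo}

In (a) the assumptions on defect and separability cost nothing. If $k$ is separably closed in $K$, as rigidity requires, they can be achieved by a base change of degree prime to $\ell$, which does not affect rigidity (Lemma \ref{basic}).

For the usual residue fields there is a criterion which involves only Galois theory and curves, and which applies to every subfield of $K$. Recall that a field is pseudo algebraically closed (PAC) if every geometrically integral variety over it has a rational point.

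\begin{theo}\label{C}
Suppose that $K$ has a henselian valuation whose residue field has characteristic $\ne\ell$ and is PAC (for example algebraically closed), real closed or finite. For any subfield $k$, the extension $K/k$ is rigid at $\ell$ if and only if

\smallskip\noindent (G1) $k$ is separably closed in $K$, and $(Kk^{sep})^\times$ is $\ell$-divisible, and

\smallskip\noindent (G2) every smooth $k$-curve with a zero-cycle of degree prime to $\ell$ over $K$ has one over $k$.
\end{theo}

\begin{rem}\rm
(a) For algebraically closed fields, rigidity is due to Suslin \cite{Su}, to Lecomte \cite{Le} for Chow groups, to Panin and Yagunov \cite{PY} for orientable theories, and to R\"ondigs and {\O}stv{\ae}r \cite{RO2} for motivic spectra. Jannsen's Theorem 0.3 adds the dense subfields mentioned above. Rosenschon and {\O}stv{\ae}r \cite{RO1} treat pseudo pretheories and dense subfields of henselian fields. For the $K$-theory of henselian valued fields themselves see \cite{Fe}.

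\smallskip\noindent (b) The known types of extensions are recovered in Corollary \ref{classical}, by the argument of Suslin and Jannsen. In the valued case they change neither the residue field nor the value group. Jannsen's notion of an $n$-rigid extension \cite[Definition 0.1]{Ja} is a condition on curves over all intermediate fields which are algebraically closed in $K$. It is not necessary for rigidity, by Example (d) below.

\smallskip\noindent (c) We do not discuss torsion at the characteristic of $k$, spectra with $\eta\ne0$, or the cohomology of the sheaves in (3) on singular varieties.

\smallskip\noindent (d) For arbitrary $K$, condition (G1) and condition (G2) for smooth varieties of all dimensions are necessary for rigidity. We have not been able to decide whether they are always sufficient, even when $k$ is algebraically closed.
\end{rem}

\begin{exam}\rm
(a) If $\kappa'/\kappa$ is an extension of algebraically closed fields or of real closed fields, then $\kappa'((t_1))\cdots((t_r))$ is rigid over $\kappa((t_1))\cdots((t_r))$. For instance, $CH^i(X)/n\cong CH^i(X_{\C((t))})/n$ for every variety $X$ over $\overline\q((t))$ and every $n\geq1$.

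\smallskip\noindent (b) Let $\kappa\subsetneq\kappa'$ be algebraically closed of characteristic $p$. Then $W(\kappa')[1/p]$ is rigid over $W(\kappa)[1/p]$ at all $\ell\ne p$, but not at $p$.

\smallskip\noindent (c) Every extension of $p$-adically closed fields of the same $p$-rank is rigid at all primes, including $p$. Indeed, for the finest coarsening of residue characteristic zero the value groups are divisible and the residue extension is dense.

\smallskip\noindent (d) In $\q\times\mathbb R$ with the lexicographic order let $\Gamma_0=\z\times0$, $\Gamma=\z\times\q$ and $\Gamma'=\Gamma+\q\cdot(1,\sqrt2)$. The Hahn fields $\C((t^\Gamma))\subset\C((t^{\Gamma'}))$ have the same residue field and the same absolute Galois group. This extension is rigid at no prime, because $\Delta'/\Delta\cong\z$ for $\Delta=0\times\q$. On the other hand, $\C((t^{\Gamma'}))$ is rigid over $\C((t^{\Gamma_0}))$ at every prime. The latter extension violates Jannsen's condition at the intermediate field $\C((t^\Gamma))$, by the proof of Lemma \ref{necD}.
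\end{exam}

Theorem \ref{A} is proved in Section 1. Section 2 treats curves and PAC fields. For Theorem \ref{B} we enlarge the value group in Section 3, enlarge the residue field in Section 4, and prove necessity in Section 5. Theorem \ref{C} is deduced in Section 6.

\section{Rigid field extensions}

Put $\Lambda=\z/\ell$, and let $G_F$ denote the absolute Galois group of a field $F$. We call $F$ \emph{$\ell$-special} if it is perfect and $G_F$ is a pro-$\ell$ group. Every field of characteristic $\neq\ell$ has an $\ell$-special algebraic extension of degree prime to $\ell$. Over an $\ell$-special field, a variety with a zero-cycle of degree prime to $\ell$ has a rational point.

By a norm argument, $h$ and $a_c$ are unchanged by purely inseparable extensions of the ground field and by relative Frobenius morphisms. Every variety over the perfect closure of $k$ has a Frobenius twist defined over $k$. So conditions (a) and (c) of Theorem \ref{A} depend only on the perfect closures of $k$ and $K$, and we may assume these fields perfect whenever convenient. For $k$ perfect, $K$ is a filtered union of smooth $k$-algebras, and we evaluate presheaves at $K$ by passing to the limit.

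\begin{lem}\label{points}
For perfect fields $k\subset K$ the following are equivalent.

\smallskip\noindent (i) $K/k$ is rigid.

\smallskip\noindent (ii) For every smooth $k$-variety $X$, the class of every point $x\in X(K)$ comes from $h(X)$.

\smallskip\noindent (iii) $V(k)\to V(K)$ is bijective for every homotopy invariant presheaf with transfers $V$ over $k$ which is killed by a power of $\ell$.
\end{lem}

\pf Clearly (i) implies (ii). Assume (ii). For (iii) we may suppose $\ell V=0$. Zero-cycles are finite correspondences from a point, so there are compatible pairings $h(X_F)\times V(X)\to V(F)$ for $F=k,K$. Every element of $V(K)$ is $x^*s$ for some smooth $X$, some $x\in X(K)$ and some $s\in V(X)$. If $z\in h(X)$ maps to $x$, then $z^*s$ maps to $x^*s$. An element $s\in V(k)$ which dies over $K$ dies on some such $X$. As $\deg z\equiv1 \bmod\ell$, we get $s=z^*(s|_X)=0$.

Finally, (i) is the case of (iii) where $V$ is the homotopy invariant presheaf
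$$
V_X(Y)=\mathrm{coker}\bigl(\mathrm{Cor}(Y\times\A^1,X)\to\mathrm{Cor}(Y,X)\bigr)/\ell ,
$$
whose value at a field $F$ is $h(X_F)$. q.e.d.

\begin{lem}\label{basic}
(a) If $K/k$ is rigid, then the maps $h(X)\to h(X_K)$ are bijective, $k$ is separably closed in $K$, and $k^\times\to K^\times/\ell$ is surjective. Moreover $Kk'/k'$ is rigid for every algebraic extension $k'/k$.

\smallskip\noindent (b) Let $k$ be separably closed in $K$, and let $k'/k$ be algebraic of degree prime to $\ell$. If $Kk'/k'$ is rigid, then so is $K/k$.

\smallskip\noindent (c) Let $k\subset K\subset K'$. If $K/k$ and $K'/K$ are rigid, so is $K'/k$. If $K'/k$ is rigid, and $K'/K$ is either rigid or algebraic of degree prime to $\ell$, then $K/k$ is rigid.
\end{lem}

\pf We may assume all fields perfect. Bijectivity was just shown. For the next two assertions take $X$ finite over $k$, and $X=\mathbb G_m$, for which $h(X)=\Lambda\oplus k^\times/\ell$. If $k'/k$ is finite, then $Kk'=K\otimes_kk'$, and a smooth $k'$-variety is a smooth $k$-variety with the same group $h$. This gives (a) by passage to the limit. Taking norms gives (b). The first part of (c) is clear, and in the second part $h(X_K)\to h(X_{K'})$ is injective. q.e.d.

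\pa\textbf{Proof of Theorem \ref{A}}\ Assume (a), and consider first the functors (1). After inverting the exponential characteristic they are invariant under perfection \cite{EK}, so let $k$ and $K$ be perfect. Let $f:X\to\Spec k$ be the structure map. Then $\eta$ is zero on $f_*f^*E$ and on $f_*f^!E$. By D\'eglise's theorem \cite{De}, the homotopy sheaves of these spectra are homotopy invariant sheaves with transfers. By smooth base change and continuity \cite[\S4.3]{CD}, a suitable one of them, say $W$, has $W(k)=V(X)$ and $W(K)=V(X_K)$. Now apply Lemma \ref{points} to the presheaves $W[n]$ and $W/n$.

For (2) and (3), by the universal coefficient sequence, it suffices to show that the theory with coefficients $\z/n$ is unchanged and that $V(X)[n]\to V(X_K)[n]$ is injective. With coefficients $\z/n$, $K$-theory agrees with homotopy $K$-theory \cite{We}, which is a case of (1) by \cite{Ci}. For smooth $X$, (3) is a case of (1) by \cite{De}. The statement with coefficients $\z/n$ extends to all $X$ by passing to perfect closures and using the localization sequence and induction on the dimension. Injectivity may also be checked over the perfect closures. A class which dies over $K$ then dies on $X\times Y$ for a smooth variety $Y$ with a $K$-point. By (a), $Y$ has a zero-cycle of degree prime to $\ell$. Restricting to its points and taking norms, we see that the class is killed by this degree. This proves (b), and (c) is a special case of (b).

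Now assume (c), with $k$ and $K$ perfect. In Voevodsky's category $DM(k,\Lambda)$ (see \cite{MVW}) put
$$
h_c(X)=\Hom(\Lambda,M(X)(c)[c])\qquad(X\text{ smooth},\ c\ge0),
$$
so that $h_0=h$. We show by induction on $\dim X$ that $h_c(X)\to h_c(X_K)$ is onto for all $c$. Since $M(X)(c)[c]$ is a summand of $M(X\times\mathbb G_m^c)$, there are no nonzero maps from $\Lambda$ to its positive shifts. Let $Z\subset X$ be smooth and closed. The Gysin triangle gives an exact sequence
$$
h_{c+1}(Z)\to h_c(X-Z)\to h_c(X)\to0
$$
if $Z$ is a divisor, and an isomorphism $h_c(X-Z)\cong h_c(X)$ in higher codimension. Stratifying the complement, we see that the assertion holds for $X$ if and only if it holds for a given dense open subset. By Gabber's theorem \cite[Theorem 2.1]{IT}, some dense open $U\subset X$ has a finite flat cover $U'$ of degree prime to $\ell$ which is open in a smooth projective variety $Y$. As $M(U)$ is a summand of $M(U')$, we are reduced to $Y$. If $d=\dim Y$, duality and the coniveau spectral sequence give $h_c(Y)=H^{2d+c}(Y,\Lambda(d+c))=a_c(Y)$. So (c) applies. q.e.d.

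\section{Examples of rigid extensions}

For a variety $X$ over a perfect field $F$, let $C_*(X)$ be the $\Lambda$-dual of $R\Gamma(X_{\bar F,\acute et},\Lambda)$. This is a complex of $G_F$-modules, with homology groups $H_i(X)$. Put $\HH(X)=H^0(F,C_*(X))$. Zero-cycles have classes in this group.

Let $C$ be a smooth affine curve, with smooth compactification $\overline C$ and reduced boundary $D$. Let $P$ be the Picard scheme of the pair $(\overline C,D)$. It is an extension of a permutation lattice by a semi-abelian variety $J$, and $H_0^S(C)=P(F)$ by \cite[Theorem 3.1]{SV}. The sheaf $\ker(\mathbb G_{m,\overline C}\to\mathbb G_{m,D})$ has geometric cohomology $P(\bar F)$, concentrated in degree one. By duality $\HH(C)=H^2_c(C,\mu_\ell)$. So the Kummer sequence for this sheaf gives an exact sequence
$$
0\to h(C)\to\HH(C)\to H^1(F,P)[\ell]\to0.\leqno(*)
$$

\begin{lem}\label{step}
Let $K/L$ be an extension of perfect fields of transcendence degree at most one with $G_K\cong G_L$ via restriction. Suppose that every smooth $L$-curve with a $K$-point has a zero-cycle of degree prime to $\ell$. Then $K/L$ is rigid.
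\end{lem}

\pf A $K$-point of an $L$-variety is an $L$-point or factors through a smooth affine $L$-curve $C$. So the hypothesis holds for all $L$-varieties, and by Lemma \ref{points} it suffices to show that $h(C)\to h(C_K)$ is onto. An element of $h(C_K)$ defines an element of $\HH(C_K)=\HH(C)$. Its image in $H^1(L,P)[\ell]$ is the class of a torsor with a $K$-point. This torsor has a zero-cycle of degree prime to $\ell$, so its class vanishes. Now use $(*)$. q.e.d.

\begin{coro}\label{classical}
$K/k$ is rigid if both fields are algebraically closed, if both are real closed, or if $K$ is henselian for a nontrivial valuation and $k$ is dense and separably closed in $K$.
\end{coro}

\pf We may assume the fields perfect. In each case $G_K\cong G_k$, in the last one by Krasner's lemma. An intermediate field $L$ which is algebraically closed in $K$ is existentially closed in $K$. This follows from the Nullstellensatz, from Tarski's theorem, and from density and Hensel's lemma, respectively. Any $K$-point of a $k$-variety is defined over the top of a finite tower of such fields with steps of transcendence degree one. Lemma \ref{step} applies to each step. q.e.d.

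\pa The proof of the next result adapts an idea from Wiesend's theory of covering data, see \cite{KS}. For facts on PAC fields we refer to \cite[Chapter 11]{FJ}.

\begin{prop}\label{pac}
Let $k\subset K$ be perfect PAC fields such that $k$ is algebraically closed in $K$ and $(K\bar k)^\times$ is $\ell$-divisible. Then $K/k$ is rigid.
\end{prop}

\pf PAC fields have cohomological dimension at most one. Hence $H^i(K\bar k,\Lambda)=0$ for $i>0$, and $\HH(X)=\HH(X_K)$ for all $k$-varieties $X$. Over a PAC field torsors under $J$ are trivial, so $H^1(F,P)=0$ and $h(C)=\HH(C)$ in $(*)$.

Let $x\in X(K)$. We may assume that $X$ is smooth and affine of positive dimension and that $x$ maps to its generic point. Then $X$ is geometrically connected and has a point $x_0\in X(k)$. Over an algebraically closed field any two points of $X$ are joined by a smooth connected curve, and $J$ is divisible. So they have the same class in $h$. Apply this to $x_0$ and the generic point, and spread out. We obtain a dense affine open $U\subset X$ and a connected finite \'etale Galois cover $\pi:U'\to U$ such that $\pi$ equals the constant map $x_0$ in $V_X(U')$. Therefore
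$$
\pi_*z'=\deg(z')\,x_0\quad\text{in }h(X_K)\leqno(2.3.1)
$$
for every zero-cycle $z'$ on $U'_K$.

We use Bertini's theorems \cite[6.3]{Jo}, applied to hypersurfaces of large degree. They give a smooth geometrically connected curve in $U$, through finitely many given closed points, over which a given connected finite \'etale cover of $U_{\bar k}$ stays connected. The same holds over $K$.

First choose a curve $C_0\subset U$ with $H_1(C_0)\to H_1(U)$ onto. As $k$ has cohomological dimension at most one, $h(C_0)=\HH(C_0)\to\HH(U)$ is onto. So there is a zero-cycle $z_0$ on $U$ such that $z=x-(z_0)_K$ has class zero in $\HH(U_K)$.

Next choose a curve $C\subset U_K$ through the support of $z$ over which the components of $U'_{\bar K}$ stay connected. Put $C'=\pi^{-1}(C)$. Let $Q_C$ and $Q_U$ be the cones of $C_*(C')\to C_*(C)$ and $C_*(U'_K)\to C_*(U_K)$. Both have $H_0=0$. The map $Q_C\to Q_U$ is bijective on $H_1$: the cokernels of $H_1(C')\to H_1(C)$ and $H_1(U')\to H_1(U)$ both equal $G^{ab}/\ell$, where $G$ is the Galois group of a geometric component of the cover, and the groups $H_0$ of the curves agree with those of $U'$ and $U$. Hence
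$$
H^0(K,Q_C)=H^1(K,H_1(Q_C))=H^0(K,Q_U).
$$
So the class of $z$ in $\HH(C)$ dies in $H^0(K,Q_C)$ and comes from $\HH(C')=h(C')$. Thus $z=\pi_*z'$ in $h(C)$ for some $z'$. By (2.3.1), $x=z_0+\deg(z')x_0$ in $h(X_K)$. q.e.d.

\section{The treatment of value groups}

In Sections 3 and 4 the residue characteristic $p$ is different from $\ell$. A henselian field is \emph{tame} if its algebraic closure is tamely ramified over it. Equivalently, it has no proper immediate algebraic extension, its residue field is perfect, and its value group is $p$-divisible if $p>0$ \cite[Theorem 3.2]{Ku2}. Tame fields are perfect and defectless. A henselian $\ell$-special field is tame, and its value group is a $\zl$-module. We use three results of Kuhlmann.

\pa (T1) \cite[Lemma 3.7]{Ku2} Let $L$ be algebraically closed in a tame field $K$, with algebraic residue extension. Then $L$ is tame, the residue fields agree, and the quotient of the value groups is torsion free.

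\pa (T2) \cite[Theorem 1.4]{Ku2} In an extension of tame fields $K/L$, the field $L$ is existentially closed in $K$ if the same holds for the residue fields and for the ordered value groups.

\pa (T3) \cite[Theorem 1.3]{Ku1} Let $F$ be a valued function field over a defectless field $k$, with the same value group and with separable residue extension of transcendence degree $\mathrm{trdeg}(F/k)$. If $y_1,\dots,y_r$ lift a separating transcendence basis of the residue field, then the henselization $F^h$ is finite and unramified over $k(y_1,\dots,y_r)^h$.

\pa Call a pair $(\Gamma,\Gamma')$ of ordered $\zl$-modules \emph{admissible} if $\Gamma'/\Gamma$ is torsion free and (D) holds. Then $\Gamma'/\Gamma$ and all the groups $\Delta'/\Delta$ are $\q$-vector spaces. If $\Gamma\subset\Gamma_1\subset\Gamma'$ and $\Gamma'/\Gamma_1$ is torsion free, then $(\Gamma,\Gamma_1)$ is again admissible, since a subgroup of a divisible group with torsion free quotient is divisible.

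\begin{prop}\label{value}
Let $K/L$ be an extension of tame fields with the same residue field, whose value groups form an admissible pair $(\Gamma,\Gamma')$. Then $K/L$ is rigid.
\end{prop}

\pf By Lemma \ref{points} and (T1) we may assume that the transcendence degree is finite. Then $\Gamma'/\Gamma$ has finite rank. The group $G_L$ is an extension of the residual Galois group by $\Hom(\Gamma_\q/\Gamma,\bar\kappa^\times)$, and $\Gamma_\q/\Gamma=\Gamma'_\q/\Gamma'$. So $G_K\cong G_L$.

\pa\textbf{Claim 1:} The assertion holds in transcendence degree one.

\pa We check the hypothesis of Lemma \ref{step}. If $\Gamma=0$, then $L$ is the residue field of $K$. A $K$-point of a smooth curve specializes to an $L$-point of its smooth compactification, so the curve has a zero-cycle of degree one.

If $\Gamma\ne0$, it suffices by (T2) to show that $\Gamma$ is existentially closed in $\Gamma'$. We may assume $\Gamma'\neq\Gamma$. A finite subset of $\Gamma'$ lies in some $\Gamma\oplus\z\delta$, and we need a retraction onto $\Gamma$ preserving finitely many strict inequalities. These amount to $\alpha<m\delta<\beta$ with $m\ge1$ and $\alpha,\beta\in\Gamma\cup\{\pm\infty\}$. We must solve the same inequalities in $\Gamma$, which is trivial if a bound is infinite. Otherwise let $\Delta$ be the convex subgroup generated by $\beta-\alpha$. By (D) we can write $m\delta-\alpha=\gamma+m\delta'$ with $\gamma\in\Delta$ and $\delta'\in\Delta'$. Then $\delta_1=\delta-\delta'$ lies in $\Gamma$, and $m\delta_1-\alpha\in\Delta$. Choose $N>m$ prime to $\ell$. For a suitable integer $j$, the element $\delta_1+j(\beta-\alpha)/N$ is a solution.

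\pa\textbf{Claim 2:} The assertion holds if $H/(H\cap\Gamma)$ is divisible for all convex subgroups $H$ of $\Gamma'$.

\pa Choose a tower $L=L_0\subset\dots\subset L_r=K$ of fields algebraically closed in $K$, with steps of transcendence degree one and value groups $\Gamma_i$. By (T1) the $L_i$ are tame and $\Gamma'/\Gamma_i$ is torsion free. Since $H/(H\cap\Gamma_i)$ is a quotient of $H/(H\cap\Gamma)$, the pair $(\Gamma_i,\Gamma')$ is admissible. Hence so is $(\Gamma_i,\Gamma_{i+1})$, and Claim 1 applies.

\pa In general the steps of such a tower need not be rigid. We repair this by adjoining new archimedean classes. Call a convex subgroup $H\ne0$ of $\Gamma'$ \emph{new} if it is generated, as a convex subgroup, by one element, but not by an element of $\Gamma$. Let $H^-$ be its largest proper convex subgroup. As $\Gamma'/\Gamma$ has finite rank, there are only finitely many new $H$, and each $H/H^-$ has finite rank. We argue by induction on
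$$
\nu(\Gamma,\Gamma')=\sum_{H\text{ new}}\dim_\Lambda\,(H/H^-)/\ell .
$$

Suppose that Claim 2 does not apply, say because of $H_*$. Let $H_0$ be the convex hull of $H_*\cap\Gamma$. Then $H_0/(H_0\cap\Gamma)$ is divisible by (D). The convex subgroups between $H_0$ and $H_*$ form a finite chain, and all except $H_0$ are new. The first one which violates the hypothesis of Claim 2 is a new subgroup $H$ such that
$$
H^-/(H^-\cap\Gamma)\text{ is divisible and }H/H^-\text{ is not $\ell$-divisible.}\leqno(3.1.1)
$$
In particular $\nu>0$. Choose $e\in H$ outside $H^-+\ell H$. Order $\Gamma'_\q\oplus\q\varepsilon$ so that $\varepsilon$ is greater than all elements of $H^-_\q$ and smaller than all other positive elements of $\Gamma'_\q$. Put
$$
\theta=e-\varepsilon,\qquad\Gamma''=\Gamma'\oplus\q\theta,\qquad\Gamma_1=\Gamma''\cap(\Gamma_\q\oplus\q\varepsilon).
$$

\pa\textbf{Claim 3:} The pairs $(\Gamma',\Gamma'')$, $(\Gamma,\Gamma_1)$ and $(\Gamma_1,\Gamma'')$ are admissible, and $\nu(\Gamma_1,\Gamma'')=\nu(\Gamma,\Gamma')-1$.

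\pa The convex hull in $\Gamma''$ of a convex subgroup $B\subset\Gamma'$ is $B$ if $B\subset H^-$, and is $B\oplus\q\theta$ if $B\supset H$. So $(\Gamma',\Gamma'')$ and $(\Gamma,\Gamma'')$ are admissible, and hence so is $(\Gamma,\Gamma_1)$.

Let $B_\varepsilon$ be the convex subgroup of $\Gamma''$ generated by $\varepsilon$. An element $g+r\theta=(g+re)-r\varepsilon$ lies in $B_\varepsilon$ if and only if $g+re\in H^-_\q$. By the choice of $e$ this forces $r\in\zl$. Thus
$$
B_\varepsilon=H^-\oplus\zl\varepsilon .
$$
Every nonzero element of $\Gamma_1$ has the archimedean class of $\varepsilon$ or of an element of $\Gamma$. It suffices to check (D) for $(\Gamma_1,\Gamma'')$ on the convex subgroups generated by these elements. For $\varepsilon$ it follows from (3.1.1), since $\zl\varepsilon\subset\Gamma_1$. For elements of $\Gamma$ it follows from (D) for $(\Gamma,\Gamma'')$.

Finally, the new subgroups for $(\Gamma_1,\Gamma'')$ are the convex hulls of those for $(\Gamma,\Gamma')$. Their archimedean quotients are unchanged, except that $H/H^-$ is replaced by $(H\oplus\q\theta)/B_\varepsilon$. Modulo $\ell$ this is $H/(H^-+\ell H+\zl e)$, whose dimension is smaller by one. This proves Claim 3.

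\pa Adjoin to $K$ a transcendental element of value $\theta$ and a compatible system of its roots, and pass to a maximal immediate algebraic extension $K''$. This is a tame field with value group $\Gamma''$ and the same residue field. Let $t\in K''$ have value $\varepsilon$, and let $L_1$ be the algebraic closure of $L(t)$ in $K''$. By (T1), $L_1$ is tame with value group $\Gamma_1$. The extensions $K''/K$ and $L_1/L$ are rigid by Claim 1, and $K''/L_1$ is rigid by induction. So $K/L$ is rigid by Lemma \ref{basic}(c). q.e.d.

\section{The treatment of residue fields}

Lifting zero-cycles from the special fibre is a familiar technique for projective schemes over discrete valuation rings, see \cite{SS}, \cite{KEW}. We need a version for affine schemes and arbitrary rank.

\begin{lem}\label{lift}
Let $O$ be a henselian valuation ring with perfect fraction field $F$ and perfect residue field $\kappa$, and let $\cY$ be a smooth affine $O$-scheme. Lift each closed point of $\cY_\kappa$ to a morphism $T\to\cY$ with $T$ finite \'etale over $O$, and take the generic fibre. This defines a homomorphism
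$$
\lambda:h(\cY_\kappa)\to h(\cY_F),
$$
which is independent of the choices and compatible with extensions of $O$.
\end{lem}

\pf Lifts exist by Hensel's lemma. Consider first a smooth affine relative curve $\pi:\cC\to\Spec O$. Each $T\to\cC$ has a cycle class in $H^2(O,R\pi_!\mu_\ell)$, compatible with base change. As $O$ is henselian, this group maps isomorphically to $H^2_c(\cC_\kappa,\mu_\ell)$. So by $(*)$, a linear combination of such $T$ which vanishes in $h(\cC_\kappa)$ also vanishes in $h(\cC_F)$. This is the lemma for curves.

To compare two lifts of a point of $\cY_\kappa$, we may replace $\Spec O$ by $T$. Then they are sections $y_1,y_2$ with the same reduction $\bar y$. Choose an \'etale map $\varphi$ from an affine neighbourhood of $\bar y$ to $\A^d_O$. Let $\cC$ be its pull-back along the map $\A^1_O\to\A^d_O$ given by $t\mapsto(1-t)\varphi(y_1)+t\varphi(y_2)$. The $y_i$ give sections of $\cC$ whose reductions lie on $\A^1_\kappa\times\{\bar y\}\subset\cC_\kappa$. By the case of curves, they agree in $h(\cC_F)$, hence in $h(\cY_F)$.

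So $\lambda$ is well defined on zero-cycles, and it commutes with push-forward. The relations in $h(\cY_\kappa)$ are push-forwards of relations on smooth affine curves $C\to\cY_\kappa$. Such a curve lifts to a smooth affine curve $\cC$ over $O$. The morphism lifts after $\cC$ is replaced by an \'etale $\cC$-scheme with the same special fibre \cite[Tags 07M8, 07M7]{St}. So $\lambda$ respects the relations. The last assertion follows from the independence of choices. q.e.d.

\begin{lem}\label{ef}
In the situation of Theorem \ref{B}, suppose that $\kappa$ is separably closed in $\kappa'$. Then for every algebraic extension $k_1/k$, with residue field $\kappa_1$ and value group $\Gamma_1$, we have $Kk_1=K\otimes_kk_1$, with residue field $\kappa'\kappa_1$ and value group $\Gamma'+\Gamma_1$.
\end{lem}

\pf We may assume $k_1/k$ finite. As $\kappa'/\kappa$ is regular, $\Gamma'/\Gamma$ is torsion free and $k$ is defectless,
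$$
[\kappa'\kappa_1:\kappa']\,(\Gamma'+\Gamma_1:\Gamma')=[\kappa_1:\kappa]\,(\Gamma_1:\Gamma)=[k_1:k]\ge[Kk_1:K].
$$
Now apply the fundamental inequality to $Kk_1/K$. q.e.d.

\pa The hypothesis of this lemma holds if $\kappa'/\kappa$ is rigid. By Hensel's lemma it also holds if $K/k$ is rigid. Condition (D) depends only on the value groups tensored with $\zl$. So by Lemmas \ref{basic} and \ref{ef} \emph{we may assume that $k$ is $\ell$-special}, for both implications of Theorem \ref{B}(a).

\pa\textbf{Proof of Theorem \ref{B}(a), sufficiency}\ By Lemma \ref{basic}(c) we may replace $K$ by an algebraic extension which is maximal among those of degree prime to $\ell$ with purely inseparable residue extension. Then $\kappa'$ is perfect and $\Gamma'$ is a $\zl$-module. Moreover $K$ is tame, since finite immediate extensions have $p$-power degree.

Lift a transcendence basis of $\kappa'/\kappa$ to elements $y_i$ of $K$. Let $L$ be the algebraic closure in $K$ of the field which they generate over $k$. By (T1), $L$ is tame with residue field $\kappa'$. Its value group is $\Gamma_\q\cap\Gamma'=\Gamma$. By Proposition \ref{value}, $K/L$ is rigid. It remains to show that $L/k$ is rigid.

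Let $X$ be smooth over $k$ and $x\in X(L)$. The point $x$ is defined over a subfield $F\subset L$ which is finite over the field generated by finitely many $y_i$. Let $O$ and $O_L$ be the valuation rings of $k$ and $L$. By (T3), the valuation ring $O'$ of $F^h\subset L$ is ind-\'etale over a polynomial ring over $O$. So it is a filtered colimit of smooth $O$-algebras. Also $F^h=O'\otimes_Ok$, since the value groups agree. Hence there are a smooth affine $O$-scheme $\cY$, a point $y\in\cY(O_L)$ and a morphism $\cY_k\to X$ sending $y$ to $x$.

As $\kappa'/\kappa$ is rigid, the class of the reduction $\bar y$ comes from some $z\in h(\cY_\kappa)$. Lemma \ref{lift} gives $y=\lambda(\bar y)=\lambda(z)_L$ in $h(\cY_L)$. So the class of $x$ comes from $h(X)$, and we conclude by Lemma \ref{points}. q.e.d.

\section{Necessary conditions and specialization}

\begin{lem}\label{necD}
Let $K/k$ be an extension of henselian fields of residue characteristic $\ne\ell$. Suppose that $k^\times\to K^\times/\ell$ is onto and that every smooth $k$-curve with a $K$-point has a $k$-point. Then (D) holds.
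\end{lem}

\pf Clearly $\Gamma'/\Gamma$ is $\ell$-divisible. Let $0\neq\delta\in\Delta'$. Choose $f,q\in k^\times$ with $v(f)-\delta\in\ell\Gamma'$ and $|\delta|<v(q)\in\Delta$. If $v(f)\in\ell\Gamma$, then $\delta\in\ell\Gamma'\cap\Delta'=\ell\Delta'$. Otherwise consider the smooth curve in $\mathbb G_m^3$ given by
$$
u_1^\ell=1+q^\ell fw^\ell,\qquad u_2^\ell=1+q^\ell/(fw^\ell).
$$
By Hensel's lemma it has a $K$-point with $v(fw^\ell)=\delta$. So it has a $k$-point. At this point $\delta_0=v(fw^\ell)$ is not in $\ell\Gamma$, and the equations force $\ell v(q)\pm\delta_0>0$. Thus $\delta_0\in\Delta$ and $\delta-\delta_0\in\ell\Delta'$. q.e.d.

\pa Let $F$ be a tame field with divisible value group, valuation ring $O$ and residue field $\kappa$ of characteristic $\ne\ell$. Every finite extension $F'/F$ is unramified. So $G_F=G_\kappa$, and by the norm residue theorem \cite{Vo} the group $K^M_c(F')/\ell$ is identified with the corresponding group of the residue field. If $\cZ$ is projective over $O$, a closed point of $\cZ_F$ extends to a morphism from a finite \'etale $O$-scheme to $\cZ$. Reduction and push-forward therefore define a map on the generators of $a_c(\cZ_F)$.

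\begin{lem}\label{sp}
This induces a homomorphism $sp:a_c(\cZ_F)\to a_c(\cZ_\kappa)$, compatible with extensions of such fields $F$.
\end{lem}

\pf The relations are supported on curves. Replacing $\cZ$ by the closure of a curve, we may assume that both fibres have dimension at most one. For a proper variety $Z$ of dimension at most one over a perfect field $F_0$, the localization sequence in \'etale homology gives an exact sequence
$$
\bigoplus_{z\in Z_{(1)}}H^{c+1}(F_0(z),\Lambda(c+1))\to\bigoplus_{z\in Z_{(0)}}H^c(F_0(z),\Lambda(c))\to H^c(F_0,C_*(Z)(c)).
$$
The first arrow is the residue map up to sign, see \cite{JSS}. So by the norm residue theorem $a_c(Z)$ injects into the last group.

Proper base change gives a map $C_*(\cZ_F)\to C_*(\cZ_\kappa)$ of complexes of modules over $G_F=G_\kappa$. It is natural in $\cZ$, so it is compatible with our map on generators. Hence a relation on $\cZ_F$ specializes to an element with trivial class in \'etale homology, that is, to a relation on $\cZ_\kappa$. Compatibility with extensions is clear on generators. q.e.d.

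\pa\textbf{Proof of Theorem \ref{B}(a), necessity}\ Let $K/k$ be rigid, with $k$ $\ell$-special. Lemma \ref{necD} gives (D). We verify condition (c) of Theorem \ref{A} for $\kappa'/\kappa$. By the right exact localization sequence for $a_c$, it suffices to treat a smooth affine $\kappa$-variety $Y$.

Let $(y,\alpha)$ be a generator of $a_c(Y_{\kappa'})$, with $y$ a closed point and $\alpha$ a symbol. After applying a relative Frobenius morphism of $Y$, we may assume that $y$ is separable over $\kappa'$. Lift $Y$ to a smooth affine scheme $\cY$ over the valuation ring of $k$, and let $\cZ$ be a projective closure of $\cY$. Lift $y$ to a finite \'etale scheme over the valuation ring of $K$ mapping to $\cY$, and lift $\alpha$ to a symbol of units. This gives an element $\beta\in a_c(\cZ_K)$. By Theorem \ref{A} it comes from some $\beta_0\in a_c(\cZ_k)$.

Let $k^+$ be a maximal algebraic extension of $k$ with residue field $\kappa$. By Lemma \ref{ef}, $Kk^+$ has residue field $\kappa'$. Let $K^+$ be a maximal algebraic extension of $Kk^+$ with purely inseparable residue extension. Both $k^+$ and $K^+$ are tame with divisible value groups. Apply Lemma \ref{sp} to them, and restrict to the open subset $Y$ of $\cZ_\kappa$. We find that $sp(\beta_0)|_Y\in a_c(Y)$ maps to $(y,\alpha)$ over the perfect closure of $\kappa'$, hence over $\kappa'$. q.e.d.

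\pa\textbf{Proof of Theorem \ref{B}(b)}\ Here $k$ has characteristic zero and $\Gamma=\Gamma'$. So $k$ is dense if and only if $\kappa=\kappa'$. In that case $k$ is algebraically closed in $K$, being henselian, and Corollary \ref{classical} applies.

Conversely, let $K/k$ be rigid. Then $\kappa$ is separably closed, hence algebraically closed, in $\kappa'$. Let $\varpi\in k$ be a uniformizer and let $u\in K$ be integral. By Lemma \ref{basic}(a), $1+u\varpi=fb^\ell$ with units $f\in k$ and $b\in K$. The residue of $b$ is algebraic over $\kappa$ and so lies in $\kappa$. We may thus assume $b\equiv1 \bmod\varpi$. Then $b^\ell\equiv1\bmod\varpi^2$, so $u\equiv(f-1)/\varpi \bmod\varpi$. Hence $\kappa'=\kappa$. q.e.d.

\section{Galois groups and curves}

\textbf{Proof of Theorem \ref{C}}\ If $K/k$ is rigid, then (G1) follows from Lemma \ref{basic}(a), applied over $k$ and over $k^{sep}$. Condition (G2) follows by taking degrees.

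Conversely, assume (G1) and (G2). Both are preserved by perfection and by algebraic base change of degree prime to $\ell$. For (G2), regard a curve over a finite separable extension of $k$ as a curve over $k$. By Lemma \ref{basic}(b) we may therefore assume that $k$ is $\ell$-special and $K$ is perfect. Now every smooth $k$-curve with a $K$-point has a $k$-point.

Being algebraically closed in $K$, the field $k$ is henselian for the induced valuation, hence tame. Its residue field $\kappa$ is $\ell$-special, in particular infinite, and is algebraically closed in $\kappa'$. Algebraic extensions of PAC fields and infinite algebraic extensions of finite fields are PAC. So $\kappa'$ is PAC or real closed. By (G1) and inflation-restriction, $k^\times/\ell\cong K^\times/\ell$. Hence (D) holds by Lemma \ref{necD}. By Theorem \ref{B}(a) it remains to prove two claims.

\pa\textbf{Claim 1:} $\Gamma'/\Gamma$ is torsion free.

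\pa Otherwise, as $\Gamma$ is a $\zl$-module, there is $f\in k^\times$ with $v(f)\notin\ell\Gamma$ and $f=ub^\ell$, where $b\in K$ and $u$ is a unit of $K$. Note that $\mu_\ell\subset k$. If $\kappa'$ is real closed, then $\ell=2$ and $u$ or $-u$ is a square. So $f$ or $-f$ is a square in $k$, a contradiction.

Let $\kappa'$ be PAC, and let $\mathcal E$ be an elliptic curve over the valuation ring $O$ of $k$. Since $G_k$ is pro-$\ell$, it has a rational point of order $\ell$, which gives an embedding $\mu_\ell\subset\mathcal E$. Let $T$ be the $\mathcal E_k$-torsor induced by $f\in H^1(k,\mu_\ell)$. The image of $(\mathcal E/\mu_\ell)(k)=(\mathcal E/\mu_\ell)(O)$ in $k^\times/\ell$ consists of classes of units, so $T(k)$ is empty. Over $K$ the torsor is induced by $u$, and so it has good reduction. Its special fibre has a $\kappa'$-point, whence $T(K)\ne\emptyset$. This contradicts (G2).

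\pa\textbf{Claim 2:} $\kappa'/\kappa$ is rigid.

\pa If $\kappa'$ is real closed, so is $\kappa$, and Corollary \ref{classical} applies. Let $\kappa'$ be PAC. A smooth projective geometrically connected curve over $\kappa$ lifts to a smooth projective curve over $O$. The lift has a $K$-point by Hensel's lemma, hence a $k$-point. So the original curve has a $\kappa$-point. Each of its dense open subsets then has a zero-cycle of degree one, and therefore a rational point, as $\kappa$ is $\ell$-special. Thus $\kappa$ is PAC. By Claim 1 and Lemma \ref{ef}, $\kappa'\bar\kappa$ is the residue field of $K\bar k$, so its multiplicative group is $\ell$-divisible by (G1). Proposition \ref{pac}, applied to the perfect closure of $\kappa'$, completes the proof. q.e.d.

\begin{thebibliography}{MVW}
\bibitem[Ci]{Ci} D.-C. Cisinski, Descente par \'eclatements en $K$-th\'eorie invariante par homotopie, Ann. of Math. 177 (2013).
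\bibitem[CD]{CD} D.-C. Cisinski, F. D\'eglise, Triangulated categories of mixed motives, Springer, 2019.
\bibitem[De]{De} F. D\'eglise, Orientable homotopy modules, Amer. J. Math. 135 (2013).
\bibitem[EK]{EK} E. Elmanto, A. Khan, Perfection in motivic homotopy theory, Proc. London Math. Soc. 120 (2020).
\bibitem[Fe]{Fe} N. Feld, Finite-coefficient $K$-theory of henselian valued fields and Gersten injectivity, arXiv:2608.18789.
\bibitem[FJ]{FJ} M. Fried, M. Jarden, Field arithmetic, third edition, Springer, 2008.
\bibitem[IT]{IT} L. Illusie, M. Temkin, Gabber's modification theorem (log smooth case), Expos\'e X in Ast\'erisque 363--364 (2014).
\bibitem[Ja]{Ja} U. Jannsen, Rigidity theorems for $\mathcal K$- and $\mathcal H$-cohomology and other functors, arXiv:1503.08742.
\bibitem[JSS]{JSS} U. Jannsen, S. Saito, K. Sato, \'Etale duality for constructible sheaves on arbitrary schemes, J. Algebraic Geom. 23 (2014).
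\bibitem[Jo]{Jo} J.-P. Jouanolou, Th\'eor\`emes de Bertini et applications, Birkh\"auser, 1983.
\bibitem[KEW]{KEW} M. Kerz, H. Esnault, O. Wittenberg, A restriction isomorphism for cycles of relative dimension zero, Camb. J. Math. 4 (2016).
\bibitem[KS]{KS} M. Kerz, A. Schmidt, Covering data and higher dimensional global class field theory, J. Number Theory 129 (2009).
\bibitem[Ku1]{Ku1} F.-V. Kuhlmann, Elimination of ramification I: the generalized stability theorem, Trans. Amer. Math. Soc. 362 (2010).
\bibitem[Ku2]{Ku2} F.-V. Kuhlmann, The algebra and model theory of tame valued fields, J. reine angew. Math. 719 (2016).
\bibitem[Le]{Le} F. Lecomte, Rigidit\'e des groupes de Chow, Duke Math. J. 53 (1986).
\bibitem[MVW]{MVW} C. Mazza, V. Voevodsky, C. Weibel, Lecture notes on motivic cohomology, Amer. Math. Soc., 2006.
\bibitem[PY]{PY} I. Panin, S. Yagunov, Rigidity for orientable functors, J. Pure Appl. Algebra 172 (2002).
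\bibitem[R{\O}1]{RO1} A. Rosenschon, P. A. {\O}stv{\ae}r, Rigidity for pseudo pretheories, Invent. Math. 166 (2006).
\bibitem[R{\O}2]{RO2} O. R\"ondigs, P. A. {\O}stv{\ae}r, Rigidity in motivic homotopy theory, Math. Ann. 341 (2008).
\bibitem[Ro]{Ro} M. Rost, Chow groups with coefficients, Doc. Math. 1 (1996).
\bibitem[SS]{SS} S. Saito, K. Sato, A finiteness theorem for zero-cycles over $p$-adic fields, Ann. of Math. 172 (2010).
\bibitem[St]{St} The Stacks Project.
\bibitem[Su]{Su} A. Suslin, On the $K$-theory of algebraically closed fields, Invent. Math. 73 (1983).
\bibitem[SV]{SV} A. Suslin, V. Voevodsky, Singular homology of abstract algebraic varieties, Invent. Math. 123 (1996).
\bibitem[Vo]{Vo} V. Voevodsky, On motivic cohomology with $\z/l$-coefficients, Ann. of Math. 174 (2011).
\bibitem[We]{We} C. Weibel, Homotopy algebraic $K$-theory, Contemp. Math. 83 (1989).
\end{thebibliography}

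\end{document}
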